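\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=1.2in]{geometry}
\usepackage{hyperref}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\LE}{\mathcal{L}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\des}{des}
\DeclareMathOperator{\maj}{maj}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conj}[theorem]{Conjecture}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Log-concavity for labeled posets of width two]
{Log-concavity of Eulerian polynomials\\ of labeled posets of width two}
\author{Claude}
\date{Autonomous unpublished manuscript}

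\begin{document}

\begin{abstract}
Brenti (1989) conjectured that the linear extensions of any labeled poset,
counted by descents, form a log-concave sequence. We prove this for all labeled
posets of width two, the class in which the Neggers--Stanley conjecture was
disproved. It was previously known for natural labelings. Our proof is an
injection that preserves the total major index, so it also gives strong
$q$-log-concavity. We deduce log-concavity results for intervals in Young's
lattice and in the weak order.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

\noindent A \emph{labeled poset} $P$ is a partial order $\prec$ on the set
$\{1,\ldots,n\}$. A \emph{linear extension} of $P$ is a permutation
$\sigma=\sigma_1\cdots\sigma_n$ in which $a$ appears before $b$ whenever
$a\prec b$. We write $\LE(P)$ for the set of linear extensions. A
\emph{descent} of a word $\sigma$ is an index $i$ with $\sigma_i>\sigma_{i+1}$.
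The number of descents is denoted $\des\sigma$, and their sum is the
\emph{major index} $\maj\sigma$. The \emph{Eulerian polynomial} of $P$ is
\[
  W_P(t):=\sum_{\sigma\in\LE(P)}t^{\des\sigma}=\sum_{k}w_k\,t^k .
\]
It is the numerator of the generating function of the order polynomial of
$P$~\cite{stanley-thesis}. The labeling is \emph{natural} if $a\prec b$ implies
$a<b$. In that case $W_P$ is the $h^*$-polynomial of the order polytope of $P$.
Other labelings correspond to removing some facets of that polytope.

Neggers~\cite{neggers} conjectured that $W_P$ has only real zeros when the
labeling is natural, and Stanley extended the conjecture to all labelings.
Br\"and\'en~\cite{branden-counter} disproved the second statement and
Stembridge~\cite{stembridge} disproved the first. One consequence of
real-rootedness has survived. A nonnegative sequence $(w_k)$ is
\emph{log-concave} if $w_k^2\geq w_{k-1}w_{k+1}$ for all $k$, and it has
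\emph{no internal zeros} if its support is an interval. A finite sequence with
both properties is unimodal.

\begin{conj}[\cite{brenti}]\label{conj:brenti}
For every labeled poset $P$, the coefficients of $W_P(t)$ are log-concave with
no internal zeros.
\end{conj}

Unimodality is known for naturally labeled graded posets, by Reiner and
Welker~\cite{reiner-welker}, and more generally for sign-graded posets, by
Br\"and\'en~\cite{branden-sign}.

The \emph{width} of a poset is the size of its largest antichain. Width two is
the first test case for Conjecture~\ref{conj:brenti}, since the counterexamples
of Br\"and\'en and Stembridge occur there, as do the recent ones coming from
two-row skew shapes~\cite{alexandersson}. Rubey~\cite{rubey} proved a closely
related log-concavity theorem for lattice paths whose turns lie in a
ladder-shaped region. Alexandersson and Jal~\cite{alexandersson-jal} proved that
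$W_P$ is log-concave, and even ultra log-concave, when $P$ has width two and is
\emph{naturally} labeled. They identify the linear extensions with the bases of
a matroid and apply the theory of Lorentzian polynomials. For arbitrary
labelings of width two, to our knowledge, even unimodality was open.

Our main result settles Conjecture~\ref{conj:brenti} in width two, in a form
refined by the major index. For $k\in\ZZ$ let
\[
  w_k(q):=\sum_{\substack{\sigma\in\LE(P)\\ \des\sigma=k}}q^{\maj\sigma}.
\]

\begin{theorem}\label{thm:main}
Let $P$ be a labeled poset of width at most two. For all integers $k\leq\ell$,
the polynomials
\[
  w_k(q)\,w_\ell(q)-w_{k-1}(q)\,w_{\ell+1}(q)
  \qquad\text{and}\qquad
  w_k(q)^2-w_{k-1}(q)\,w_{k+1}(q)-w_k(q^2)
\]
have nonnegative coefficients. In particular, $W_P(t)$ has no internal zeros
and
\[
  w_k^2\;\geq\;w_{k-1}w_{k+1}+w_k\qquad\text{for all }k .
\]
\end{theorem}

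The first assertion says that the sequence $(w_k(q))_k$ is \emph{strongly
$q$-log-concave} in the sense of Sagan~\cite{sagan}. The proof rests on a change
of coordinates that turns the number of descents into a single coordinate.

\begin{theorem}\label{thm:code}
Let $P$ be a labeled poset of width at most two on $n\geq2$ elements. There is a
bijection from $\LE(P)$ to the set of vectors $z\in\ZZ^{n+2}$ that have first
coordinate zero and satisfy a certain system of inequalities of the form
$z_p-z_{p'}\leq c$. Under this bijection, $\des$ is one of the coordinates plus
a constant, and $\maj$ is an affine function.
\end{theorem}

For natural labelings these vectors are the rook placements
of~\cite{alexandersson-jal}; see Remark~\ref{rem:natural}. For other labelings
the matroid property can fail, as Example~\ref{ex:small} shows. We use instead
an exchange argument that goes back to Daykin, Daykin and Paterson~\cite{ddp}.

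Labelings that are not natural arise in several familiar counting problems.

\begin{corollary}\label{cor:applications}
Each of the following sequences, indexed by $k$, is log-concave with no internal
zeros.
\begin{enumerate}[\normalfont(i)]
\item\label{it:young} The number of partitions with exactly $k$ different part
sizes in a given interval of Young's lattice.
\item\label{it:dyck} The number of Dyck paths with $k$ peaks, of given length
and of height at most a given bound.
\item\label{it:weak} The number of permutations with $k$ descents in an interval
$[\pi,\rho]$ of the right weak order, provided that $\pi^{-1}\rho$ avoids the
pattern $321$.
\end{enumerate}
\end{corollary}

Together with a theorem of Liu and Mao~\cite{liu-mao}, our result also covers
some posets of arbitrarily large width.

\begin{corollary}\label{cor:components}
Conjecture~\ref{conj:brenti} holds for every labeled poset whose connected
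components have width at most two.
\end{corollary}

\subsection*{Outline}
Section~\ref{sec:shuffles} encodes the shuffles of two words by pairs of walks
and proves Theorem~\ref{thm:code}. Section~\ref{sec:log-concavity} constructs
the injection and proves Theorem~\ref{thm:main}. The two corollaries are derived
in Section~\ref{sec:applications}, and Section~\ref{sec:final} describes what
remains open.

\section{Shuffles and pairs of walks}\label{sec:shuffles}

\noindent In this section we prove Theorem~\ref{thm:code}. We write $[S]$ for
$1$ if the statement $S$ is true and for $0$ otherwise.

Fix nonempty words $A=a_1\cdots a_r$ and $B=b_1\cdots b_s$ that together contain
each of $1,\ldots,n$ exactly once. A \emph{shuffle} is a permutation that
contains both $A$ and $B$ as subwords. Put $a_{r+1}:=n+1$ and $b_{s+1}:=n+2$.
These two letters are never part of a shuffle. Define
\[
  \alpha_i:=\des(a_1\cdots a_i),\qquad \beta_j:=\des(b_1\cdots b_j),
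\]
and write $\alpha:=\alpha_r=\alpha_{r+1}$ and $\beta:=\beta_s=\beta_{s+1}$. The
integers
\[
  M:=r-\alpha+\beta,\qquad N:=s-\beta+\alpha
\]
are positive and have sum $n$.

Stanley's shuffle theorem~\cite{stanley-thesis} implies that there are
$\binom{M}{k-\alpha}\binom{N}{k-\beta}$ shuffles with $k$ descents. Bijective
proofs were given by Goulden~\cite{goulden}, Stadler~\cite{stadler}, and Ji and
Zhang~\cite{ji-zhang}. We need a bijection with one further property: the
relative order of any $a_i$ and $b_j$ must be decided by a single difference
inequality. We construct one directly.

\subsection{The code of a shuffle}
For distinct integers $c,a,b$, let
\[
  \tau(c,a,b):=[c>b]+[b>a]-[c>a].
\]
This equals $1$ if $c<a<b$, $a<b<c$ or $b<c<a$, and it equals $0$ in the other
three cases. So $\tau(c,a,b)=1$ exactly when, moving cyclically upwards from
$c$, one meets $a$ before $b$. In particular
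\begin{equation}\label{eq:tau}
  \tau(c,a,b)+\tau(c,b,a)=1 .
\end{equation}

A \emph{position} is a pair $(i,j)\neq(r+1,s+1)$ with $1\leq i\leq r+1$ and
$1\leq j\leq s+1$. To each position we attach the integers
\[
  u(i,j):=i-\alpha_i+\beta_j-[a_i>b_j],\qquad
  v(i,j):=j-\beta_j+\alpha_i-[b_j>a_i].
\]
They satisfy $u(i,j)+v(i,j)=i+j-1$.

\begin{lemma}\label{lem:increments}
We have $u(1,1)=\tau(0,a_1,b_1)$. Whenever the pairs involved are positions,
\begin{align*}
  u(i+1,j)-u(i,j)&=\tau(a_i,a_{i+1},b_j),\\
  u(i,j+1)-u(i,j)&=\tau(b_j,a_i,b_{j+1}).
\end{align*}
Consequently, raising $i$ or $j$ by one adds either $(1,0)$ or $(0,1)$ to the
pair $(u,v)$. This pair equals $(M,N)$ at $(r,s+1)$ and at $(r+1,s)$, and at
every position $0\leq u\leq M$ and $0\leq v\leq N$.
\end{lemma}

\begin{proof}
First, $u(1,1)=[b_1>a_1]=\tau(0,a_1,b_1)$. The two differences are
\begin{align*}
  1-[a_i>a_{i+1}]-[a_{i+1}>b_j]+[a_i>b_j]
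    &=[a_i>b_j]+[b_j>a_{i+1}]-[a_i>a_{i+1}],\\
  [b_j>b_{j+1}]-[a_i>b_{j+1}]+[a_i>b_j]
    &=[b_j>b_{j+1}]+[b_{j+1}>a_i]-[b_j>a_i],
\end{align*}
as claimed. They lie in $\{0,1\}$, while $u+v$ increases by one. The values at
$(r,s+1)$ and $(r+1,s)$ follow from the definition. Every position lies
coordinatewise between $(1,1)$ and one of these two, which gives the bounds.
\end{proof}

We read a shuffle $\sigma$ from left to right in $n$ steps, and put
$\sigma_0:=0$. Step $m$ is \emph{at position} $(i,j)$ if
$\sigma_1\cdots\sigma_{m-1}$ has $i-1$ letters from $A$ and $j-1$ letters from
$B$. Then $m=i+j-1$, and the step takes the letter $\sigma_m\in\{a_i,b_j\}$.

Step $m$ is an \emph{$A$-step} if $\tau(\sigma_{m-1},a_i,b_j)=1$, and a
\emph{$B$-step} otherwise. The type of a step thus records which of the two
candidates comes first in the cyclic order after $\sigma_{m-1}$. It does not
record which one is taken. A \emph{skip} is an $A$-step that takes a letter of
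$B$, or a $B$-step that takes a letter of $A$.

\begin{lemma}\label{lem:types}
If step $m$ is at position $(i,j)$, then the first $m$ steps consist of $u(i,j)$
$A$-steps and $v(i,j)$ $B$-steps. In particular, every shuffle has $M$ $A$-steps
and $N$ $B$-steps.
\end{lemma}

\begin{proof}
For $m=1$ this is the formula for $u(1,1)$. For $m>1$, step $m-1$ is either at
$(i-1,j)$ with $\sigma_{m-1}=a_{i-1}$, or at $(i,j-1)$ with
$\sigma_{m-1}=b_{j-1}$. In both cases Lemma~\ref{lem:increments} shows that $u$
increases by $\tau(\sigma_{m-1},a_i,b_j)$, so the first claim follows by
induction. Step $n$ is at $(r,s+1)$ or $(r+1,s)$, which gives the second.
\end{proof}

The \emph{code} of $\sigma$ is the pair of sequences $x=(x_0,\ldots,x_M)$ and
$y=(y_0,\ldots,y_N)$, where $x_h$ is the number of skips among the first $h$
$A$-steps, and $y_h$ is the number of skips among the first $h$ $B$-steps. Let
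$\mathcal{C}$ be the set of all pairs of integer sequences of these lengths such
that
\begin{equation}\label{eq:walks}
  x_0=y_0=0,\qquad x_h-x_{h-1}\in\{0,1\},\qquad y_h-y_{h-1}\in\{0,1\},\qquad
  x_M-y_N=\beta-\alpha .
\end{equation}

\begin{proposition}\label{prop:order}
Taking codes is a bijection from the set of shuffles to $\mathcal{C}$. For
$1\leq i\leq r$ and $1\leq j\leq s$, the letter $a_i$ precedes $b_j$ in the
shuffle with code $(x,y)$ if and only if
\begin{equation}\label{eq:order}
  x_{u(i,j)}-y_{v(i,j)}\;\leq\;c_{ij},\qquad\text{where }
  c_{ij}:=\beta_j-\alpha_i-[a_i>b_j].
\end{equation}
\end{proposition}

\begin{proof}
Let $\sigma$ be a shuffle with code $(x,y)$. For every position $(i,j)$, whether
or not $\sigma$ has a step there, define
\[
  g(i,j):=x_{u(i,j)}+v(i,j)-y_{v(i,j)} .
\]
Both $x$ and $y$ start at $0$ and have increments in $\{0,1\}$. By
Lemma~\ref{lem:increments}, raising $i$ or $j$ by one therefore increases $g$ by
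$0$ or $1$.

A letter of $B$ is taken exactly at the $A$-steps that are skips and at the
$B$-steps that are not. By Lemma~\ref{lem:types}, if step $m$ is at $(i,j)$,
then $g(i,j)$ is the number of letters of $B$ in $\sigma_1\cdots\sigma_m$. For
$m=n$ this reads $x_M+N-y_N=s$, so $(x,y)\in\mathcal{C}$.

Suppose that $a_i$ precedes $b_j$. Then $a_i$ is taken at a position $(i,j')$
with $j'\leq j$. Hence $g(i,j')=j'-1$, and
\[
  g(i,j)\leq g(i,j')+(j-j')=j-1 .
\]
Suppose instead that $b_j$ precedes $a_i$. Then $b_j$ is taken at a position
$(i',j)$ with $i'\leq i$, and $g(i,j)\geq g(i',j)=j$. Thus $a_i$ precedes $b_j$
if and only if $g(i,j)\leq j-1$. This is~\eqref{eq:order}, because
$j-1-v(i,j)=c_{ij}$.

It follows that a shuffle is determined by its code. By Vandermonde's identity,
\[
  |\mathcal{C}|=\sum_h\binom Mh\binom N{h+\alpha-\beta}
  =\sum_h\binom Mh\binom N{s-h}=\binom ns .
\]
This is the number of shuffles, so the map is bijective.
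\end{proof}

\subsection{Descents and the major index}
Both statistics can be read off the code.

\begin{proposition}\label{prop:statistics}
If the shuffle $\sigma$ has code $(x,y)$, then $\des\sigma=\alpha+x_M$ and
\[
  \maj\sigma=\gamma+n\,x_M+\frac{x_M+y_N}{2}-\sum_{h=1}^Mx_h-\sum_{h=1}^Ny_h ,
\]
where the constant $\gamma$ depends only on $A$ and $B$.
\end{proposition}

\begin{proof}
Among the first $m$ steps, let $X_m$ be the number of $A$-steps that are skips,
and let $Y_m$ be the number of $B$-steps that are skips. Let $0\leq m\leq n$,
and suppose that $\sigma_1\cdots\sigma_m$ has $i-1$ letters from $A$ and $j-1$
letters from $B$. We claim that
\begin{equation}\label{eq:levels}
  \des(\sigma_1\cdots\sigma_m\,a_i)=\alpha_i+X_m,\qquad
  \des(\sigma_1\cdots\sigma_m\,b_j)=\beta_j+Y_m .
\end{equation}
For $m=0$ all terms vanish. Consider the first identity as we pass from $m$ to
$m+1$. If $\sigma_{m+1}=a_i$, then both sides increase by $[a_i>a_{i+1}]$. If
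$\sigma_{m+1}=b_j$, then the left side increases by
\[
  [\sigma_m>b_j]+[b_j>a_i]-[\sigma_m>a_i]=\tau(\sigma_m,a_i,b_j)=X_{m+1}-X_m .
\]
The second identity follows in the same way, using~\eqref{eq:tau}. This proves
the claim. Taking $m=n$ gives $\des\sigma=\alpha+x_M$.

Now let $d_m:=\des(\sigma_1\cdots\sigma_m)$. A descent $i$ of $\sigma$ is
counted in $n-i$ of the numbers $d_1,\ldots,d_n$, so
\begin{equation}\label{eq:comaj}
  \maj\sigma=n\des\sigma-\sum_{m=1}^nd_m .
\end{equation}
If $\sigma_m=a_i$, then $X_m=X_{m-1}$, and~\eqref{eq:levels} for $m-1$ gives
$d_m=\alpha_i+X_m$. Similarly, $d_m=\beta_j+Y_m$ if $\sigma_m=b_j$. Therefore
\[
  \sum_{m=1}^nd_m=\sum_{i=1}^r\alpha_i+\sum_{j=1}^s\beta_j+S,
  \qquad\text{where}\quad
  S:=\sum_{\sigma_m\in A}X_m+\sum_{\sigma_m\in B}Y_m .
\]
We compare $S$ with
\[
  S':=\sum_{h=1}^Mx_h+\sum_{h=1}^Ny_h
     =\sum_{A\text{-steps }m}X_m+\sum_{B\text{-steps }m}Y_m .
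\]
Only skips contribute to $S-S'$. Let $E_m:=X_m-Y_m$. A skip at an $A$-step $m$
has $E_m=E_{m-1}+1$ and contributes $-E_m$. A skip at a $B$-step $m$ has
$E_m=E_{m-1}-1$ and contributes $E_m$. In both cases the contribution equals
$-\tfrac12(E_m^2-E_{m-1}^2+1)$. The other steps leave $E_m$ unchanged, so the
sum telescopes. There are $x_M+y_N$ skips and $E_n=\beta-\alpha$, whence
\[
  S-S'=-\tfrac12\bigl((\beta-\alpha)^2+x_M+y_N\bigr).
\]
Substituting into~\eqref{eq:comaj} gives the stated formula, with
$\gamma=n\alpha+\tfrac12(\beta-\alpha)^2-\sum_{i=1}^r\alpha_i-\sum_{j=1}^s\beta_j$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:code}]
By Dilworth's theorem~\cite{dilworth}, $P$ is the disjoint union of two chains
$a_1\prec\cdots\prec a_r$ and $b_1\prec\cdots\prec b_s$, possibly with relations
between them. Since $n\geq2$, we may take both to be nonempty. The linear
extensions of $P$ are the shuffles of these two words that respect the relations
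between the chains. By Proposition~\ref{prop:order}, their codes are exactly the
vectors $z=(x,y)\in\ZZ^{n+2}$ that satisfy~\eqref{eq:walks} and
\begin{equation}\label{eq:relations}
\begin{aligned}
  x_{u(i,j)}-y_{v(i,j)}&\leq c_{ij}    &&\text{whenever } a_i\prec b_j,\\
  y_{v(i,j)}-x_{u(i,j)}&\leq -c_{ij}-1 &&\text{whenever } b_j\prec a_i .
\end{aligned}
\end{equation}
Apart from the normalization $x_0=0$, the conditions~\eqref{eq:walks} are upper
and lower bounds on the differences $x_0-y_0$, $x_h-x_{h-1}$, $y_h-y_{h-1}$ and
$x_M-y_N$. The statements about $\des$ and $\maj$ are
Proposition~\ref{prop:statistics}.
\end{proof}

\begin{remark}\label{rem:natural}
For a natural labeling we have $M=r$ and $N=s$, and the
inequalities~\eqref{eq:relations} become $x_i\leq y_{j-1}$ and
$y_j\leq x_{i-1}$. Let $x$ increase at $i_1<\cdots<i_k$ and $y$ at
$j_1<\cdots<j_k$. The inequalities then say that $a_{i_h}$ and $b_{j_h}$ are
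incomparable for every $h$. These are the non-nesting rook placements
of~\cite{alexandersson-jal}. Encoding a lattice path by two increasing
sequences in this way is classical; see~\cite{krattenthaler-mohanty}.
\end{remark}

\begin{example}\label{ex:small}
Let $P$ have the relations $1\prec2$, $3\prec4$, $1\prec4$ and $3\prec2$, and
take $A=12$ and $B=34$. Then $M=N=2$, and~\eqref{eq:relations} reads
$x_1\leq y_1$ and $x_2\geq1$. Writing $A_h$ for the $h$-th $A$-step and $B_h$
for the $h$-th $B$-step, the linear extensions are as follows.
\[
\begin{array}{c|c|c|c|c}
\sigma & (x_1,x_2) & (y_1,y_2) & \des\sigma & \text{steps taking a letter of }B\\
\hline
1324 & (0,1) & (1,1) & 1 & \{A_2,B_2\}\\
1342 & (0,1) & (0,1) & 1 & \{A_2,B_1\}\\
3124 & (1,1) & (1,1) & 1 & \{A_1,B_2\}\\
3142 & (1,2) & (1,2) & 2 & \{A_1,A_2\}
\end{array}
\]
For natural labelings, the sets in the last column are the bases of a rook
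matroid. Here they violate the exchange axiom, since neither element of
$\{A_1,B_2\}$ can replace $A_2$ in $\{A_2,B_1\}$.
\end{example}

\section{Log-concavity}\label{sec:log-concavity}

\noindent We now prove Theorem~\ref{thm:main}. The exchange used below is due to
Daykin, Daykin and Paterson~\cite{ddp} in the case of order-preserving maps, and
it is closely related to the cell transfer of Lam and
Pylyavskyy~\cite{lam-pylyavskyy}. We prove it in the form we need.

Let $V$ be a finite set. A \emph{difference system} on $V$ is a finite set $D$
of triples $(p,p',c)$, where $p,p'\in V$ are distinct and $c\in\ZZ$. A vector
$z\in\ZZ^V$ is a \emph{solution} if $z_p-z_{p'}\leq c$ for every
$(p,p',c)\in D$. The triple is \emph{tight} at $z$ if equality holds. Adding an
integer multiple of the all-ones vector $\one$ to a solution gives a solution.
Fix distinct $o,e\in V$, and let $Z_k$ be the set of solutions with $z_o=0$ and
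$z_e=k$.

\begin{lemma}\label{lem:exchange}
For all integers $k\leq\ell$ there is an injection
\[
  \Phi\colon Z_{k-1}\times Z_{\ell+1}\longrightarrow Z_\ell\times Z_k
\]
that preserves the sum of the two vectors. If $k=\ell$ and $(z,z)$ lies in the
image, then $o$ and $e$ are not joined by a path whose edges $pp'$ all come from
triples that are tight at $z$.
\end{lemma}

\begin{proof}
Let $(f,g)$ be a pair of solutions. For $(p,p',c)\in D$, call $f_p-f_{p'}$ and
$g_p-g_{p'}$ the \emph{pure} differences, and call $f_p-g_{p'}$ and $g_p-f_{p'}$
the \emph{mixed} differences. The pure differences are at most $c$. Let $G(f,g)$
be the undirected graph on $V$ with an edge $pp'$ for each triple that has a
mixed difference greater than $c$. We need two properties of this graph.

First, $g-f$ has the same nonzero sign at both ends of an edge. Indeed, if
$g_p-f_{p'}>c$, then comparison with the two pure differences gives $g_p>f_p$
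and $g_{p'}>f_{p'}$. The case $f_p-g_{p'}>c$ is symmetric.

Second, let $U$ be a connected component of $G(f,g)$, and let $(f^U,g^U)$ be
obtained by exchanging the values of $f$ and $g$ on $U$. Then $f^U$ and $g^U$
are solutions, and $G(f^U,g^U)=G(f,g)$. To see this, take a triple $(p,p',c)$.
If $U$ contains both or neither of $p$ and $p'$, then the exchange permutes the
pure differences among themselves, and likewise the mixed ones. If $U$ contains
exactly one of them, then the triple gives no edge, so all four differences are
at most $c$. The exchange only permutes these four numbers.

Let $\Psi(f,g):=(f^U,g^U)$, where $U$ is the component containing $e$. By the
second property, $\Psi$ is an involution on pairs of solutions.

Now take $(z',z'')\in Z_{k-1}\times Z_{\ell+1}$, and put $f:=z'$ and
$g:=z''-\one$. The vector $g-f$ equals $-1$ at $o$ and $\ell-k+1>0$ at $e$. By
the first property, $o\notin U$. Hence $f^U$ has values $0$ and $\ell$ at $o$
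and $e$, while $g^U$ has values $-1$ and $k-1$ there. So we may define
\[
  \Phi(z',z''):=(f^U,\,g^U+\one)\in Z_\ell\times Z_k .
\]
This map preserves the sum, and it is injective because $\Psi$ is.

Finally, if $\Phi(z',z'')=(z,z)$, then $o$ and $e$ lie in different components
of $G(f,g)=G(z,z-\one)$. A triple gives an edge of this graph exactly when
$z_p-z_{p'}+1>c$, that is, when it is tight at $z$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The case $n\leq1$ is trivial, so let $n\geq2$. Let $D$ be the difference system
in the proof of Theorem~\ref{thm:code}, and let $o$ and $e$ be the indices of
the coordinates $x_0$ and $x_M$. They are distinct since $M\geq1$. Let $\LE_k$
be the set of linear extensions with $k$ descents. Taking codes identifies
$\LE_k$ with $Z_{k-\alpha}$. For $k\leq\ell$, Lemma~\ref{lem:exchange} therefore
gives an injection
\[
  \LE_{k-1}\times\LE_{\ell+1}\longrightarrow\LE_\ell\times\LE_k
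\]
that preserves the sum of the two codes. Since $\maj$ is an affine function of
the code, it also preserves the sum of the two major indices. Hence
$w_k(q)w_\ell(q)-w_{k-1}(q)w_{\ell+1}(q)$ is the generating function of the
pairs outside the image, and it has nonnegative coefficients.

Let $k=\ell$. For every code and every $1\leq h\leq M$, one of the inequalities
$x_{h-1}-x_h\leq0$ and $x_h-x_{h-1}\leq1$ is tight. So $o$ and $e$ are always
joined by a path of tight triples, and no pair $(\sigma,\sigma)$ with
$\sigma\in\LE_k$ lies in the image. These pairs contribute $w_k(q^2)$, which
proves the second assertion. Setting $q=1$ gives
$w_k^2\geq w_{k-1}w_{k+1}+w_k$.

Lastly, suppose that $w_iw_j>0$ with $j\geq i+2$. The first assertion, with
$k=i+1$ and $\ell=j-1$, gives $w_{i+1}w_{j-1}>0$. By induction on $j-i$, there
are no internal zeros.
\end{proof}

\section{Applications}\label{sec:applications}

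\noindent Suppose that we prescribe the relative order of some pairs of letters
in a shuffle of two words, and that at least one shuffle meets these conditions.
Then the shuffles that meet them are the linear extensions of a labeled poset of
width at most two, and Theorem~\ref{thm:main} applies.

\begin{proof}[Proof of Corollary~\ref{cor:applications}]
For~\ref{it:young} and~\ref{it:dyck} we take $a_i=i$ and $b_j=r+j$. A descent of
a shuffle is then a letter of $B$ followed directly by a letter of $A$.

For~\ref{it:young}, let the interval be $[\mu,\lambda]$, and choose $r,s\geq1$
so that $\lambda$ has at most $r$ parts, each at most $s$. Shuffles correspond
bijectively to partitions $\nu$ in the $r\times s$ rectangle, where
$\nu_{r+1-i}$ is the number of letters of $B$ before $a_i$. The number of
descents is the number of different nonzero part sizes of $\nu$. We have
$\mu\subseteq\nu\subseteq\lambda$ if and only if $b_j$ precedes $a_i$ whenever
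$j\leq\mu_{r+1-i}$, and $a_i$ precedes $b_j$ whenever $j>\lambda_{r+1-i}$.

For~\ref{it:dyck}, take $r=s$, and read the letters of $B$ as up steps and those
of $A$ as down steps. Descents are then peaks. The path is a Dyck path of height
at most $H$ if and only if $b_i$ precedes $a_i$ for all $i$, and $a_i$ precedes
$b_{i+H}$ for all $i\leq r-H$.

For~\ref{it:weak}, recall that the right weak order compares permutations by
inclusion of their sets of inverted pairs of values. So $\sigma\in[\pi,\rho]$ if
and only if $\sigma$ agrees with $\pi$ and $\rho$ on the order of every pair on
which these two agree. Thus $[\pi,\rho]=\LE(P)$, where $a\prec b$ means that $a$
precedes $b$ in both $\pi$ and $\rho$; see Bj\"orner and
Wachs~\cite{bjorner-wachs}. The antichains of $P$ are the sets of values that
appear in opposite orders in $\pi$ and $\rho$. They correspond to the decreasing
subsequences of $\pi^{-1}\rho$, so $P$ has width at most two.
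\end{proof}

For a nonzero polynomial $F$, call $(1-t)^{\deg F+1}\sum_{m\geq0}F(m)t^m$ the
\emph{numerator} of $F$.

\begin{theorem}[{\cite[Theorem~1.2]{liu-mao}}]\label{thm:liu-mao}
If the numerators of $F$ and $G$ have nonnegative, log-concave coefficients with
no internal zeros, then so does the numerator of $FG$.
\end{theorem}

\begin{proof}[Proof of Corollary~\ref{cor:components}]
Let $F_P(m)$ be the number of maps $f\colon P\to\{0,\ldots,m\}$ such that
$a\prec b$ implies $f(a)+[a>b]\leq f(b)$. By Stanley's theory of
$P$-partitions~\cite{stanley-thesis}, $F_P$ is a polynomial of degree $|P|$ with
numerator $W_P$. The conditions on $f$ involve one connected component at a
time, so $F_P$ is the product of the corresponding polynomials of the
components, each with its labels taken in their relative order. Now apply
Theorems~\ref{thm:main} and~\ref{thm:liu-mao}.
\end{proof}

\section{Final remarks}\label{sec:final}

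\noindent Conjecture~\ref{conj:brenti} remains open for posets of width three or
more. Our argument uses width two in Lemma~\ref{lem:types}: the number of steps
of each type depends only on the current position, and not on the letters read
so far. This is why the indices $u(i,j)$ and $v(i,j)$ in~\eqref{eq:order} are
constants. One can shuffle in a third chain and encode again, but the new
indices then depend on the first shuffle, and the resulting conditions are no
longer difference inequalities.

For natural labelings, Alexandersson and Jal obtain ultra log-concavity. Our
injection does not give this, and we do not know whether it extends to all
labelings.

\begin{question}
Let $P$ be a labeled poset of width two on $n$ elements. Is the sequence
$w_k/\binom{n-1}{k}$, for $0\leq k\leq n-1$, log-concave?
\end{question}

\end{document}
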